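\documentclass[a4paper,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\X{{\mathcal X}}
\newcommand\Y{{\mathcal Y}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Schr\"odinger equation with subcritical dissipation]{A short proof of the asymptotics for a Schr\"odinger equation with subcritical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazenave and Han found the asymptotic profile and the exact $L^2$ and $L^\infty$ decay rates of a class of large solutions of
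\begin{equation*}
\partial_t u=i\Delta u+\lambda|u|^\alpha u
\end{equation*}
on $\R^N$, when $\Re\lambda<0$ and $\alpha<\frac2N$ is close to $\frac2N$. We give a short, self-contained proof of their theorem. Moser's inequality, applied on unit cubes, bounds the nonlinearity linearly in a single norm, and one application of Gronwall's lemma then replaces the cascade of estimates in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large-time behavior of the dissipative Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
\partial_t u=i\Delta u+\lambda|u|^\alpha u,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
on $\R^N$, where $N\ge1$, $\lambda\in\C$, $\Re\lambda<0$ and $0<\alpha<\frac2N$.

For $\alpha\le\frac2N$ the nonlinearity is of long range, and the dissipation changes the rate of decay. At $\alpha=\frac2N$, the rate $(t\log t)^{-\frac N2}$ in $L^\infty$ was obtained in~\cite{Sh} for small data in low dimensions, and in~\cite{CN2} for a class of large data in all dimensions.

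For $\alpha$ slightly below $\frac2N$, the rate becomes $t^{-\frac1\alpha}$. See~\cite{KS1} for small data, and~\cite{KS2} for large data when $N=1$ and $\alpha|\Im\lambda|\le2\sqrt{\alpha+1}\,|\Re\lambda|$. Upper bounds on the $L^2$ norm, for all data in $H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$, are proved in~\cite{HLN} under this condition on $\lambda$, and in~\cite{KMS} without it.

Cazenave and Han~\cite{CH} treated every dimension and every $\lambda$ with $\Re\lambda<0$, for a class of large, oscillating and nonvanishing data. Our aim is to give a simpler proof of their theorem. It is stated in terms of a space from~\cite{CN1}. Fix integers
\begin{equation}\label{knm}
k>\frac N2,\quad n>\max\Bigl\{\frac N2+1,\frac{N(N+1)}4\Bigr\},\quad 2m\ge k+n+1,
\end{equation}
set $J=2m+2+k+n$ and $\la x\ra=(1+|x|^2)^{\frac12}$, and let $\X$ be the space of $\varphi\in H^J(\R^N)$ for which
\begin{equation}\label{X}
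\|\varphi\|_\X=\sum_{j=0}^{2m}\sup_{|\beta|=j}\|\la x\ra^nD^\beta\varphi\|_{L^\infty}
+\sum_{\nu=0}^{k+1}\sum_{p=0}^n\sum_{|\beta|=\nu+p+2m+1}\|\la x\ra^{n-p}D^\beta\varphi\|_{L^2}
\end{equation}
is finite.

\begin{thm}[\cite{CH}, Theorem~1.1]\label{main}
Assume $\Re\lambda<0$ and~\eqref{knm}. For every $K>1$ there are $\alpha_1\in(\frac2{N+1},\frac2N)$ and $b_1>0$ such that the following holds. Let $\alpha_1\le\alpha<\frac2N$ and $b\ge b_1$, and let $u_0=e^{i\frac{b|x|^2}4}v_0$, where $v_0\in\X$ satisfies $\inf_x\la x\ra^n|v_0(x)|>0$ and
\begin{equation}\label{IV}
\|v_0\|_\X+\Bigl(\inf_{x\in\R^N}\la x\ra^n|v_0(x)|\Bigr)^{-1}\le K.
\end{equation}
Then the solution $u\in C([0,\infty),H^1(\R^N))$ of~\eqref{NLS} is bounded on $(0,\infty)\times\R^N$. There are a real-valued function $f_0$ with $\|f_0\|_{L^\infty}\le\frac12$ and a function $\omega_0$ with $\la x\ra^n\omega_0\in L^\infty(\R^N)$ such that
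\begin{equation}\label{mod}
|\omega_0|^\alpha=\frac{|v_0|^\alpha}{1+f_0},\quad\text{hence}\quad\frac23|v_0|^\alpha\le|\omega_0|^\alpha\le2|v_0|^\alpha,
\end{equation}
and such that, for all $t>0$,
\begin{equation}\label{asy}
t^{\frac1\alpha-\frac N2}\|u(t)-z(t)\|_{L^2}+t^{\frac1\alpha}\|u(t)-z(t)\|_{L^\infty}\le Ct^{-(\frac{N+1}2-\frac1\alpha)}.
\end{equation}
Here, with $y=\frac x{1+bt}$,
\begin{align}
z(t,x)&=(1+bt)^{-\frac N2}e^{i\Theta(t,x)}\Psi(t,y)\,\omega_0(y),\notag\\
\Theta(t,x)&=\frac{b|x|^2}{4(1+bt)}+\frac{\Im\lambda}{\Re\lambda}\log\Psi(t,y),\label{Theta}\\
\Psi(t,y)&=\Bigl(\frac{1+f_0(y)}{1+f_0(y)+\frac{2\alpha|\Re\lambda|}{b(2-N\alpha)}|v_0(y)|^\alpha[(1+bt)^{\frac{2-N\alpha}2}-1]}\Bigr)^{\frac1\alpha}.\notag
\end{align}
Finally, as $t\to\infty$,
\begin{equation}\label{rates}
t\|u(t)\|_{L^\infty}^\alpha\longrightarrow\frac{2-N\alpha}{2\alpha|\Re\lambda|},\qquad
\|u(t)\|_{L^2}\asymp t^{-(\frac1\alpha-\frac N2)(1-\frac N{2n})},
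\end{equation}
where $\asymp$ means that the ratio of the two sides stays between two positive constants.
\end{thm}

\begin{rem}
We make four comments on this statement.
\begin{enumerate}[{\rm (i)}]
\item In the arXiv version of~\cite{CH}, Theorem~1.1 is printed with a minus sign before the logarithm in~\eqref{Theta}. This is a misprint: Proposition~4.1 there, from which the theorem is deduced, has the plus sign. Remark~\ref{sign} below shows that the plus sign is forced.

\item The proof needs less than $v_0\in\X$. One may replace $\X$ by the larger space $\Y$ defined in~\eqref{Y}, with any integer $\ell>\frac N2+2$ and $J=\ell+n$.

\item We obtain~\eqref{asy} from the pointwise relative bound $|u-z|\le C(1+bt)^{-\frac12}|z|$.

\item Cazenave, Han and Naumkin~\cite{CHN} later reached the range $\frac2{N+2}<\alpha<\frac2N$ by a more elaborate argument. They require larger values of $k,m,n$, with $m\to\infty$ as $\alpha\to\frac2N$, so their theorem does not contain Theorem~\ref{main}. We do not recover their range of $\alpha$.
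\end{enumerate}
\end{rem}

Following~\cite{CN1,CN2,CH}, we use the pseudo-conformal transformation
\begin{equation}\label{PC}
u(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,v\Bigl(\frac t{1+bt},\frac x{1+bt}\Bigr).
\end{equation}
Set
\begin{equation*}
\delta=\frac{2-N\alpha}2,\qquad\mu=\frac\lambda{\alpha\Re\lambda},\qquad\rho(t)=\frac{\alpha|\Re\lambda|}{b\delta}\bigl[(1-bt)^{-\delta}-1\bigr],
\end{equation*}
so that $\Re\mu=\frac1\alpha$ and $-\mu\rho'(t)=\lambda(1-bt)^{-\frac{4-N\alpha}2}$. Then~\eqref{NLS} becomes
\begin{equation}\label{NLSv}
\begin{cases}
\partial_tv=i\Delta v-\mu\rho'(t)|v|^\alpha v,\qquad0\le t<\frac1b,\\
v(0,x)=v_0(x).
\end{cases}
\end{equation}
If the Laplacian is dropped, the solution satisfies $|v|^{-\alpha}=|v_0|^{-\alpha}+\rho$. The task is to show that $\Delta v/v$ is small enough for this to remain approximately true.

Derivatives of $|v|^\alpha v$ contain negative powers of $|v|$, and $\inf_x\la x\ra^n|v|$ tends to $0$ as $t\to\frac1b$. In~\cite{CH} these factors are estimated by means of that infimum. The resulting losses are absorbed by giving each order of differentiation its own growth exponent, in three families of seminorms, as in~\cite{CN2}.

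Our observation is that no such loss need occur. As long as $|v|^{-\alpha}$ is comparable to $\la x\ra^{n\alpha}+\rho$, the maximum and the minimum of $|v|$ \emph{on each unit cube} are comparable, uniformly in $\rho$. On such a cube, the negative powers of $|v|$ cancel against the positive powers supplied by the Gagliardo--Nirenberg inequality, as in Moser's composition estimate~\cite{Mo}. This gives a bound for the nonlinearity which is linear in one fixed norm and has the coefficient $(1+\rho)^{-1}$. By Gronwall's lemma that norm grows at most like a fixed power of $1+\rho$, which is harmless when $\delta$ and $\frac1b$ are small.

The other ideas are known. The equation for $|v|^{-\alpha}$, the function $f$ of Section~\ref{sEst} and the form of the profile come from~\cite{CN2,CH}. The coupling of a slowly growing norm with a pointwise ODE is familiar from~\cite{HN}. A norm in which only the undifferentiated function is measured in $L^\infty$ is used for the one-dimensional local theory in~\cite{RAWR}. The only results we quote are the Sobolev inequalities~\eqref{S1}--\eqref{S3} and the uniqueness of $H^1$ solutions of~\eqref{NLS}.

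Section~\ref{sPre} contains a linear estimate, a nonlinear estimate and the local theory for~\eqref{NLSv}. The solution is continued up to time $\frac1b$ in Section~\ref{sEst}, and its profile is found in Section~\ref{sAsy}. Section~\ref{sPrf} returns to~\eqref{NLS}.

\section{Preliminary}\label{sPre}

From now on, $\frac2{N+1}\le\alpha<\frac2N$ and $b\ge1$. Constants $C$ may depend on $N,n,J,\lambda$. Unless otherwise stated, they do not depend on $\alpha$ or $b$.

Let $\ell=J-n$, so that $\ell>\frac N2+2$. We denote by $\Y$ the space of $\varphi\in L^2(\R^N)$ with finite norm
\begin{equation}\label{Y}
\|\varphi\|_\Y=\|\la x\ra^n\varphi\|_{L^\infty}+[\varphi],\qquad
[\varphi]=\sum_{\ell\le|\beta|\le J}\|\la x\ra^{J-|\beta|}D^\beta\varphi\|_{L^2}.
\end{equation}
Keeping only the terms $j=0$ and $\nu=k+1$ in~\eqref{X}, we see that $\|\varphi\|_\Y\le\|\varphi\|_\X$. Since $n>\frac N2$, we have $\Y\hookrightarrow H^J(\R^N)$. The norm of $\Y$ is lower semicontinuous on $L^2$. Hence closed balls of $\Y$ are closed in $L^2$, and $\|\int F\,ds\|_\Y\le\int\|F\|_\Y\,ds$ for every continuous $L^2$-valued function $F$.

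We tile $\R^N$ by the cubes $Q=q+[0,1]^N$, $q\in\Z^N$. On $Q$, the weight $\la x\ra$ is comparable to $\la q\ra$. For $\ell\le j\le J$ and $1\le|\gamma|\le j$, we have the classical inequalities
\begin{align}
\|\varphi\|_{H^j(Q)}&\le C\|\varphi\|_{L^\infty(Q)}+C\sum_{|\beta|=j}\|D^\beta\varphi\|_{L^2(Q)},\label{S1}\\
\|\varphi\|_{W^{2,\infty}(Q)}&\le C\|\varphi\|_{H^\ell(Q)},\label{S2}\\
\|D^\gamma\varphi\|_{L^{2j/|\gamma|}(Q)}&\le C\|\varphi\|_{L^\infty(Q)}^{1-|\gamma|/j}\|\varphi\|_{H^j(Q)}^{|\gamma|/j}.\label{S3}
\end{align}
See~\cite[Chapters~4 and~5]{AF} and~\cite[Lecture~II]{Ni}. By translation, the constants do not depend on $Q$.

\begin{lem}\label{lin}
There is $C_1\ge1$ such that, for $\varphi\in\Y$ and $0\le t\le1$,
\begin{equation*}
\|\la x\ra^n\Delta\varphi\|_{L^\infty}+\|e^{it\Delta}\varphi\|_\Y\le C_1\|\varphi\|_\Y.
\end{equation*}
\end{lem}

\begin{proof}
By~\eqref{S2} and~\eqref{S1}, every $w\in H^J(\R^N)$ satisfies
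\begin{equation}\label{lap}
\la q\ra^n\|\Delta w\|_{L^\infty(Q)}\le C\la q\ra^n\|w\|_{L^\infty(Q)}+C[w].
\end{equation}
Taking $w=\varphi$, we obtain the bound on $\Delta\varphi$.

Now let $w(t)=e^{it\Delta}\varphi$. The seminorm $[\varphi]$ is equivalent to the sum of the norms $\|x^\gamma D^\beta\varphi\|_{L^2}$ over the pairs with $|\beta|\ge\ell$ and $|\beta|+|\gamma|\le J$. For such a pair,
\begin{equation*}
x^\gamma D^\beta w(t)=e^{it\Delta}(x-2it\nabla)^\gamma D^\beta\varphi,
\end{equation*}
and $(x-2it\nabla)^\gamma D^\beta$ is a combination, with bounded coefficients, of operators $x^{\gamma'}D^{\beta'}$ of the same kind. Thus $[w(t)]\le C[\varphi]$. Since $\partial_tw=i\Delta w$, it follows from~\eqref{lap} that the continuous function $y(t)=\la q\ra^n\|w(t)\|_{L^\infty(Q)}$ satisfies
\begin{equation*}
y(t)\le C\|\varphi\|_\Y+C\int_0^ty(s)\,ds.
\end{equation*}
Gronwall's lemma gives $y(t)\le C\|\varphi\|_\Y$, uniformly in $Q$.
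\end{proof}

The next lemma is the key step. We write $g(\zeta)=|\zeta|^\alpha\zeta$.

\begin{lem}\label{nonlin}
Let $A\ge1$ and $r\ge0$, and let $\varphi\in\Y$ satisfy
\begin{equation}\label{comp}
A^{-1}(\la x\ra^{n\alpha}+r)\le|\varphi(x)|^{-\alpha}\le A(\la x\ra^{n\alpha}+r),\qquad x\in\R^N.
\end{equation}
Then, with a constant $C$ which depends on $A$ but not on $r$,
\begin{equation*}
\|g(\varphi)\|_\Y\le C\Bigl(1+\frac{\|\varphi\|_\Y}{1+r}\Bigr).
\end{equation*}
\end{lem}

\begin{proof}
Fix a cube $Q$ and let $M=\|\varphi\|_{L^\infty(Q)}$. By~\eqref{comp},
\begin{equation}\label{M}
M\le C\la q\ra^{-n},\qquad M^\alpha\le\frac A{1+r},\qquad\frac MC\le|\varphi|\le M\ \text{ on }Q.
\end{equation}
In particular, $\|\la x\ra^ng(\varphi)\|_{L^\infty}\le C$.

Let $\ell\le j=|\beta|\le J$. The map $g$ is smooth on $\R^2\setminus\{0\}$ and homogeneous of degree $\alpha+1$, so its real differential of order $p$ satisfies $|g^{(p)}(\varphi)|\le CM^{\alpha+1-p}$ on $Q$. By the chain rule, $D^\beta g(\varphi)$ is a finite sum of terms
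\begin{equation*}
g^{(p)}(\varphi)(D^{\gamma_1}\varphi,\dots,D^{\gamma_p}\varphi),\qquad|\gamma_i|\ge1,\quad\gamma_1+\dots+\gamma_p=\beta.
\end{equation*}
By H\"older's inequality and~\eqref{S3}, the $L^2(Q)$ norm of such a term is at most
\begin{equation*}
CM^{\alpha+1-p}\prod_{i=1}^pM^{1-|\gamma_i|/j}\|\varphi\|_{H^j(Q)}^{|\gamma_i|/j}=CM^\alpha\|\varphi\|_{H^j(Q)}.
\end{equation*}
Using~\eqref{S1}, \eqref{M} and $J-j\le n$, we deduce that
\begin{equation*}
\|\la x\ra^{J-j}D^\beta g(\varphi)\|_{L^2(Q)}\le C\la q\ra^{-n\alpha}+\frac C{1+r}\sum_{|\gamma|=j}\|\la x\ra^{J-j}D^\gamma\varphi\|_{L^2(Q)}.
\end{equation*}
We square and sum over $q$. Since $2n\alpha\ge\frac{4n}{N+1}>N$, the sum $\sum_q\la q\ra^{-2n\alpha}$ is bounded uniformly in $\alpha$, and the result follows.
\end{proof}

These two lemmas also provide the local theory. Set
\begin{equation*}
S(\varphi)=\|\varphi\|_\Y+\Bigl(\inf_{x\in\R^N}\la x\ra^n|\varphi(x)|\Bigr)^{-1}.
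\end{equation*}
We call a solution $v\in C(I,L^2)$ of the equation in~\eqref{NLSv} \emph{regular} if $S(v(t))$ is bounded on compact subsets of the interval $I$. By interpolation, a regular solution belongs to $C(I,H^\ell)$. It is therefore $C^2$ in $x$ and $C^1$ in $t$.

\begin{prop}\label{LWP}
If $S(v_0)<\infty$, then~\eqref{NLSv} has a regular solution on a maximal interval $[0,\Tma)$, with $0<\Tma\le\frac1b$. If $\Tma<\frac1b$, then $S(v(t))$ is unbounded on $[0,\Tma)$.
\end{prop}

\begin{proof}
We use a contraction in the $L^2$ metric, as in~\cite{Ka}. Since $g$ is Lipschitz on bounded sets, regular solutions are unique by Gronwall's lemma in $L^2$. It thus suffices to show the following: given $T<\frac1b$ and $M\ge1$, there is $\tau>0$ such that, whenever $0\le t_0\le T$ and $S(\varphi)\le M$, there is a regular solution on $I=[t_0,t_0+\tau]$ with $v(t_0)=\varphi$.

We take $\tau\le\frac12(\frac1b-T)$, and in this proof we let $C$ depend on $T,M,\alpha,b$. The set
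\begin{equation*}
E=\Bigl\{v\in C(I,L^2);\ \|v(t)\|_\Y\le2C_1M\text{ and }\la x\ra^n|v(t)|\ge\frac1{2M}\text{ for all }t\in I\Bigr\}
\end{equation*}
is nonempty and closed in $C(I,L^2)$. For $v\in E$, let
\begin{equation*}
w(t)=e^{i(t-t_0)\Delta}\varphi-\mu\int_{t_0}^t\rho'(s)e^{i(t-s)\Delta}g(v(s))\,ds.
\end{equation*}
Lemma~\ref{nonlin} with $r=0$ gives $\|g(v)\|_\Y\le C$, so $\|w(t)\|_\Y\le C_1M+C\tau$ by Lemma~\ref{lin}. From $\partial_tw=i\Delta w-\mu\rho'g(v)$ and Lemma~\ref{lin} we get $\la x\ra^n|\partial_tw|\le C$, so $\la x\ra^n|w|\ge\frac1M-C\tau$. Finally, the map $v\mapsto w$ has Lipschitz constant at most $C\tau$ in $C(I,L^2)$. For small $\tau$ it is therefore a strict contraction of $E$ into itself, and its fixed point is the required solution.
\end{proof}

\section{Estimates for~\eqref{NLSv}}\label{sEst}

In the rest of the paper, constants may also depend on $K$. Let $S(v_0)\le K$, and let $v$ be given by Proposition~\ref{LWP}. We define a complex-valued function $h$ and a real-valued function $f$ by
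\begin{equation}\label{hf}
h=\frac{i\Delta v}v,\qquad|v|^{-\alpha}=(1+f)|v_0|^{-\alpha}+\rho.
\end{equation}
Equation~\eqref{NLSv} reads
\begin{equation}\label{ode}
\partial_tv=(h-\mu\rho'|v|^\alpha)v.
\end{equation}
Since $\alpha\Re\mu=1$, it gives $\partial_t|v|^{-\alpha}=\rho'-\alpha|v|^{-\alpha}\Re h$, that is,
\begin{equation}\label{ft}
\partial_tf=-\alpha\Bigl|\frac{v_0}v\Bigr|^\alpha\Re h=-\alpha(1+f+\rho|v_0|^\alpha)\Re h,\qquad f(0)=0.
\end{equation}
By Lemma~\ref{lin}, $\|h\|_{L^\infty}\le C_1S(v)^2$. Hence $\partial_tf$ is bounded on $[0,T]\times\R^N$ for every $T<\Tma$, and $\|f(t)\|_{L^\infty}$ is a continuous function of $t$.

\begin{prop}\label{global}
Given $K>1$, there are $\alpha_1\in(\frac2{N+1},\frac2N)$ and $b_1,L\ge1$ such that, if $\alpha_1\le\alpha<\frac2N$, $b\ge b_1$ and $S(v_0)\le K$, then $\Tma=\frac1b$ and, for $0\le t<\frac1b$,
\begin{equation}\label{bounds}
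\|f(t)\|_{L^\infty}\le\frac12,\qquad(1+\rho(t))\|h(t)\|_{L^\infty}\le L(1-bt)^{-\frac12}.
\end{equation}
\end{prop}

\begin{proof}
For the moment, $\alpha\in[\frac2{N+1},\frac2N)$ and $b\ge1$ are arbitrary. Let $T^\star>0$ be the supremum of the $T<\Tma$ such that $\|f(t)\|_{L^\infty}\le\frac12$ on $[0,T]$. We work on $[0,T^\star)$. Since $K^{-1}\le\la x\ra^n|v_0|\le K$ and $\alpha<2$, it follows from~\eqref{hf} that
\begin{equation}\label{two}
\frac1{2K^2}(\la x\ra^{n\alpha}+\rho)\le|v|^{-\alpha}\le2K^2(\la x\ra^{n\alpha}+\rho).
\end{equation}
We may therefore apply Lemma~\ref{nonlin} with $r=\rho$. With Duhamel's formula and Lemma~\ref{lin}, it yields
\begin{equation*}
\|v(t)\|_\Y\le C+C\int_0^t\rho'(s)\Bigl(1+\frac{\|v(s)\|_\Y}{1+\rho(s)}\Bigr)ds.
\end{equation*}
Thus the locally bounded function $y=1+\rho+\|v\|_\Y$ satisfies $y(t)\le C+C\int_0^t\frac{\rho'}{1+\rho}\,y\,ds$, and Gronwall's lemma gives $y\le C(1+\rho)^C$. Moreover, $(\la x\ra^n|v|)^{-\alpha}\le2K^2(1+\rho)$ by~\eqref{two}. Recalling that $\|h\|_{L^\infty}\le C_1S(v)^2$, we obtain
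\begin{equation}\label{L}
S(v(t))+(1+\rho(t))\|h(t)\|_{L^\infty}\le L(1+\rho(t))^L,
\end{equation}
with a constant $L\ge1$ that depends only on $N,n,J,\lambda,K$.

We now set $\sigma=\frac1{2L}$, and choose $\alpha_1\in(\frac2{N+1},\frac2N)$ and $b_1$ so that
\begin{equation*}
\frac{2-N\alpha_1}2\le\sigma,\qquad b_1=\max\{4L|\Re\lambda|,\,32K^2L\}.
\end{equation*}
If $\alpha\ge\alpha_1$ and $b\ge b_1$, then
\begin{equation*}
\rho'(t)=\alpha|\Re\lambda|(1-bt)^{-1-\delta}\le b\sigma(1-bt)^{-1-\sigma},
\end{equation*}
so that $1+\rho(t)\le(1-bt)^{-\sigma}$. The right-hand side of~\eqref{L} is then at most $L(1-bt)^{-\frac12}$, and~\eqref{ft} gives
\begin{equation*}
\|f(t)\|_{L^\infty}\le4K^2\int_0^t(1+\rho)\|h\|_{L^\infty}\,ds\le\frac{8K^2L}b\le\frac14.
\end{equation*}
By continuity, $T^\star=\Tma$. Finally, \eqref{L} and Proposition~\ref{LWP} show that $\Tma=\frac1b$.
\end{proof}

\section{Asymptotics for~\eqref{NLSv}}\label{sAsy}

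Without the Laplacian, the solution of~\eqref{NLSv} with initial value $\omega$ would be $\omega(1+\rho|\omega|^\alpha)^{-\mu}$. We obtain the profile by letting $\omega$ vary in this formula.

\begin{prop}\label{profile}
Under the assumptions of Proposition~$\ref{global}$, there are continuous functions $f_0$ and $\omega_0$, with $f_0$ real-valued and $\|f_0\|_{L^\infty}\le\frac12$, such that~\eqref{mod} holds and
\begin{equation}\label{rel}
|v-V|\le C(1-bt)^{\frac12}|V|,\qquad\text{where }V=\omega_0(1+\rho|\omega_0|^\alpha)^{-\mu},
\end{equation}
on $[0,\frac1b)\times\R^N$. Moreover, as $t\uparrow\frac1b$,
\begin{equation}\label{ratesv}
\rho(t)\|v(t)\|_{L^\infty}^\alpha\longrightarrow1,\qquad\|v(t)\|_{L^2}\asymp\rho(t)^{-\frac1\alpha(1-\frac N{2n})}.
\end{equation}
\end{prop}

\begin{proof}
Let $P=1+\frac{\rho|v_0|^\alpha}{1+f}\ge1$ and $\omega=vP^\mu$. By~\eqref{hf},
\begin{equation*}
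|\omega|^\alpha=|v|^\alpha P=\frac{|v_0|^\alpha}{1+f}\le2K^2,\qquad P=1+\rho|\omega|^\alpha.
\end{equation*}
Equation~\eqref{ft} says that $\partial_tf=-\alpha(1+f)P\,\Re h$, whence
\begin{equation*}
\frac{\partial_tP}P=\rho'|v|^\alpha+\alpha\rho|\omega|^\alpha\Re h.
\end{equation*}
When we combine this with~\eqref{ode}, the terms containing $\rho'$ cancel:
\begin{equation*}
\frac{\partial_t\omega}\omega=h+\alpha\mu\rho|\omega|^\alpha\Re h.
\end{equation*}
By~\eqref{bounds}, the right-hand side is bounded in modulus by $C(1-bt)^{-\frac12}$. Let $\phi(t)$ be its integral over $(0,t)$. Then $\omega=v_0e^\phi$, and $\phi(t)$ has a uniform limit $\phi_0$ as $t\uparrow\frac1b$, with
\begin{equation*}
\|\phi(t)-\phi_0\|_{L^\infty}\le C(1-bt)^{\frac12}.
\end{equation*}
We set $\omega_0=v_0e^{\phi_0}$ and $f_0=e^{-\alpha\Re\phi_0}-1$, so that~\eqref{mod} holds. Since $f=e^{-\alpha\Re\phi}-1$ converges to $f_0$, we have $\|f_0\|_{L^\infty}\le\frac12$. Next,
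\begin{equation*}
\frac vV=\exp\Bigl(\phi-\phi_0-\mu\log\frac{1+\rho|\omega|^\alpha}{1+\rho|\omega_0|^\alpha}\Bigr).
\end{equation*}
The fraction under the logarithm lies between $1$ and $|\omega/\omega_0|^\alpha$, so the logarithm is at most $\alpha|\phi-\phi_0|$ in modulus. This proves~\eqref{rel}.

It remains to prove~\eqref{ratesv}. Note that $\rho(t)\to\infty$ as $t\uparrow\frac1b$. Formula~\eqref{hf}, taken at $x=0$ for the upper bound, gives $\rho\le\|v\|_{L^\infty}^{-\alpha}\le\rho+2K^2$, and the first assertion follows. For $\rho\ge1$, estimate~\eqref{two} and a change of scale give
\begin{equation*}
\|v\|_{L^2}^2\asymp\int_{\R^N}\frac{dx}{(|x|^{n\alpha}+\rho)^{2/\alpha}}=\rho^{-\frac2\alpha(1-\frac N{2n})}\int_{\R^N}\frac{dx}{(|x|^{n\alpha}+1)^{2/\alpha}}.
\end{equation*}
The last integral is finite because $2n>N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sPrf}

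Take $\alpha_1$ and $b_1$ from Proposition~\ref{global}. Assumption~\eqref{IV} implies $S(v_0)\le K$, so~\eqref{NLSv} has a regular solution $v$ on $[0,\frac1b)$. We define $u$ by~\eqref{PC}. By~\eqref{two}, $|v|\le C\la x\ra^{-n}$, so $u$ is bounded. Since $n>\frac N2+1$, dominated convergence shows that $v$ is continuous in time with values in $L^2(\R^N,|x|^2dx)$, as well as in $H^1(\R^N)$. Hence $u$ belongs to $C([0,\infty),H^1(\R^N))$ and solves~\eqref{NLS}. The solution of~\eqref{NLS} is unique in this class because $(N-2)\alpha<4$; see~\cite{Ka} or~\cite[Section~4.2]{Ca}. Thus $u$ is the solution in the theorem.

Let $f_0$ and $\omega_0$ be given by Proposition~\ref{profile}. By~\eqref{mod}, $\la x\ra^n\omega_0$ is bounded. For $s=\frac t{1+bt}$, we have
\begin{equation}\label{rhos}
1-bs=\frac1{1+bt},\qquad\rho(s)=\frac{\alpha|\Re\lambda|}{b\delta}\bigl[(1+bt)^\delta-1\bigr].
\end{equation}
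It follows from~\eqref{mod} that $\Psi(t,\cdot)=(1+\rho(s)|\omega_0|^\alpha)^{-\frac1\alpha}$. Since $\alpha\mu=1+i\frac{\Im\lambda}{\Re\lambda}$,
\begin{equation*}
V(s,\cdot)=\omega_0\Psi^{\alpha\mu}=\omega_0\Psi\exp\Bigl(i\frac{\Im\lambda}{\Re\lambda}\log\Psi\Bigr).
\end{equation*}
So $z$ is the image of $V$ under~\eqref{PC}, and~\eqref{rel} becomes
\begin{equation*}
|u-z|\le C(1+bt)^{-\frac12}|z|.
\end{equation*}
As $\Psi\le1$, we have $\|z(t)\|_{L^2}\le C$ and $\|z(t)\|_{L^\infty}\le C(1+bt)^{-\frac N2}$. Since $1+bt\ge t$, this proves~\eqref{asy}. Finally,
\begin{equation*}
\|u(t)\|_{L^\infty}^\alpha=(1+bt)^{\delta-1}\|v(s)\|_{L^\infty}^\alpha,\qquad\|u(t)\|_{L^2}=\|v(s)\|_{L^2},
\end{equation*}
and $\frac\delta\alpha=\frac1\alpha-\frac N2$, so~\eqref{rates} follows from~\eqref{ratesv} and~\eqref{rhos}.\qed

\begin{rem}\label{sign}
Suppose $\kappa=\frac{\Im\lambda}{\Re\lambda}\ne0$, and suppose that~\eqref{asy} also held with the opposite sign in~\eqref{Theta}, for some $\widetilde f_0$, $\widetilde\omega_0$ and the corresponding $\widetilde\Psi$. For almost every $y$, we would have $\omega_0\Psi^{1+i\kappa}-\widetilde\omega_0\widetilde\Psi^{1-i\kappa}=O(t^{-\frac12})$ as $t\to\infty$ through the integers. Now $\omega_0(y)\ne0$, both $t^{\delta/\alpha}\Psi$ and $t^{\delta/\alpha}\widetilde\Psi$ have positive limits, and $0<\frac\delta\alpha<\frac12$. The sequence $t^{2i\kappa\delta/\alpha}$ would then converge, which is false.
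\end{rem}

\end{document}
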